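\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\vp}{\varepsilon}

\title{Explicit examples for the similarity degree\\ of an operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pisier proved that every integer $d\ge1$ is the similarity degree of some
unital operator algebra. His argument rests on a factorization theorem and
on an estimate of Haagerup and Thorbj{\o}rnsen for Gaussian random matrices.
We give a short proof, for the same algebras, which uses neither. We write
down a homomorphism $u$, built from the $n\times n$ Fourier matrix, such that
$\|u\|\le 1+t+O(n^{-1/2})$ and $\|u\|_{cb}\ge t^d$. The verification is an
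application of the Cauchy--Schwarz inequality. As a complement we reprove,
with a better constant and again without random matrices, Pisier's estimate
for the Haagerup tensor powers of $\ell_1^m$.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of Pisier's paper \cite{P2}. By a
\emph{morphism} on a unital operator algebra $A$ we mean a unital
homomorphism $u\colon A\to B(H)$. The \emph{similarity degree} $d(A)$,
introduced in \cite{P1}, is the infimum of the exponents $\alpha\ge0$ for
which an inequality
$$\|u\|_{cb}\le K\|u\|^\alpha$$
holds for all bounded morphisms $u$, with $K$ independent of $u$. We give a
new proof of the following result.

\begin{thm}[\cite{P2}]\label{main}
Every integer $d\ge1$ is the similarity degree of a unital operator algebra.
\end{thm}

Pisier's examples are the universal unital operator algebras $A_d(E)$
generated by a maximal operator space $E$, subject to the vanishing of all
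products of $d+1$ elements of $E$ (see \S1). He obtains Theorem \ref{main}
with $E=\ell_1$, and then extends it to every infinite dimensional $E$
\cite[Th.~0.3]{P2}. We prove this general form, with a more precise
conclusion.

\begin{thm}\label{growth}
Let $E$ be an infinite dimensional complex Banach space, viewed as a maximal
operator space, and let $d\ge1$. Then for every $c\ge1$
$$(c-1)^d\ \le\ \sup\|u\|_{cb}\ \le\ 1+c+\dots+c^d,$$
where $u$ ranges over the morphisms on $A_d(E)$ with $\|u\|\le c$. In
particular $d(A_d(E))=d$.
\end{thm}

The upper bound is easy and is already in \cite[Lemma 2.2]{P2}. The
difficulty is to show that the degree is not smaller than $d$. In \cite{P2},
and in the only other account known to us, the survey \cite{P3}, this is done
by contradiction. A smaller degree yields a factorization property, by the
main results of \cite{P1}. That property is then shown to be incompatible
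with a sharp estimate for Haagerup tensor powers (Theorem \ref{haag} below),
whose proof uses the random matrix theorem of \cite{HT}.

We exhibit the morphisms instead. The algebra $A_d(\ell_1)$ is generated by a
sequence of contractions $X_1,X_2,\dots$. Let $F$ be the unitary $n\times n$
Fourier matrix, let $(e_{ab})$ be the matrix units, and let $S$ be the
nilpotent shift on $\CC^{d+1}$. For $t>0$ put
\begin{equation}\label{intro}
u(X_a)=t\,e_{aa}F\otimes S\quad(a\le n),\qquad u(X_a)=0\quad(a>n).
\end{equation}
We will see that $\|u\|_{cb}\ge t^d$, whereas in the ordinary norm of $u$
\emph{all} the terms of degree at least $2$ carry a factor $n^{-1/2}$. They
disappear when $n\to\infty$ with $t$ fixed, so no sharp estimate is needed.
For $E=\ell_1$, hence for Theorem \ref{main}, the proof quotes no theorem at
all. For a general $E$ it uses Dvoretzky's theorem, as does \cite{P2}.

Although the sharp estimate is no longer required, it has an interest of its
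own, and an easier proof of it is asked for in \cite{P3} (after Lemma 11).
Write $[m]=\{1,\dots,m\}$. Let $E^d_m$ be the Haagerup tensor product of $d$
copies of $\max(\ell_1^m)$, and put
$$C(m,d)=\|Id\colon E_m^d\to\max(E_m^d)\|_{cb},\qquad
C'(m,d)=\|Id\colon E_m^d\to\max(\ell_2([m]^d))\|_{cb}.$$
Both constants equal $1$ when $d=1$.

\begin{thm}\label{haag}
For $m\ge1$ and $d\ge2$ we have
$$\frac1{d-1}\,m^{\frac{d-1}2}\le C'(m,d)\le C(m,d)\le m^{\frac{d-1}2}.$$
\end{thm}

This is \cite[Th.~0.2]{P2}, with $1/(d-1)$ in place of $4^{-(d-1)}$.

Two ingredients of our argument come from \cite[Sublemma 2.8]{P2}: the use of
products indexed along a chain $i_1i_2,\,i_2i_3,\dots$, and the idea of
testing a c.b.\ norm on the complex conjugates of the matrices involved. The
links of the chain are random matrices there, and scalars here. Products in
which diagonal matrices alternate with matrices such as $F$ also occur in
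Pisier's proof that $B(H)$ has length at most $3$ (see \cite{P3}), and in the
Forrelation problem of Aaronson and Ambainis \cite{AA}.

\begin{rem}
The algebras $A_d(E)$ are not self-adjoint. A positive solution of Kadison's
similarity problem is announced in \cite{O}. By \cite[Prop.~9]{P3} it implies
that the degrees of $C^*$-algebras are uniformly bounded, so that Theorem
\ref{main} has no self-adjoint analogue. We make no use of this.
\end{rem}

The algebras are defined in \S1, and Theorems \ref{main} and \ref{growth} are
proved in \S2. Theorem \ref{haag} is proved in \S3, on which the preceding
sections do not depend.

\section{Background}

Fix $d\ge1$ and a complex Banach space $E$. Let
$$\T_d=\CC\oplus E\oplus E^{\otimes2}\oplus\dots\oplus E^{\otimes d}$$
be the algebraic tensor algebra of $E$, in which products of degree greater
than $d$ are declared to be zero. We write $y=y_0+\dots+y_d$ for the
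decomposition of $y\in M_N(\T_d)$ according to degree, and $I\otimes w$ for
the entrywise action of a linear map $w$ on matrices.

A linear map $v\colon E\to B(H)$ induces linear maps
$v_j\colon E^{\otimes j}\to B(H)$, given by
$$v_0(1)=1,\qquad v_j(x_1\otimes\dots\otimes x_j)=v(x_1)\cdots v(x_j).$$
Call $v$ \emph{nilpotent} if $v_{d+1}=0$. In that case
$\hat v(y)=\sum_{j=0}^d v_j(y_j)$ is a morphism on $\T_d$. For
$y\in M_N(\T_d)$ we set
$$\|y\|=\sup\{\|(I\otimes\hat v)(y)\|\ :\ v\text{ nilpotent},\ \|v\|\le1\}.$$
This is a norm (definiteness follows from Lemmas \ref{graded} and \ref{fock}
below), and $A_d(E)$ denotes the completion of $\T_d$. The direct sum of
sufficiently many of the $\hat v$ realizes $A_d(E)$ as a unital operator
algebra. Clearly the inclusion of $E$ in $A_d(E)$ is contractive.

\begin{rem}
In \cite{P2} the algebra is introduced as a quotient $OA(E)/I_d$, which is an
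operator algebra by \cite{BRS}. That quotient also contains $\T_d$ as a dense
subalgebra, and its completely contractive morphisms are precisely the
$\hat v$ with $v$ nilpotent and contractive. So the two definitions agree
completely isometrically.
\end{rem}

Let $S$ be the shift on $\CC^{d+1}$. Thus $S^{d+1}=0$, and $S^0,\dots,S^d$
are matrices of norm $1$, with entries $0$ or $1$ and with disjoint supports.
For any $v$ the map $v\otimes S\colon x\mapsto v(x)\otimes S$ is nilpotent,
and the associated morphism is
\begin{equation}\label{shift}
y\longmapsto\sum_{j=0}^d v_j(y_j)\otimes S^j .
\end{equation}
We need two standard estimates.

\begin{lem}\label{graded}
For any bounded linear map $v\colon E\to B(H)$ and any $y\in M_N(\T_d)$,
$$\|(I\otimes v_j)(y_j)\|\le\|v\|^j\|y\|\qquad(0\le j\le d).$$
\end{lem}

\begin{proof}
By homogeneity we may assume $\|v\|\le1$. Then $v\otimes S$ is a nilpotent
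contraction, so the block matrix $\sum_j(I\otimes v_j)(y_j)\otimes S^j$ has
norm at most $\|y\|$. Each $(I\otimes v_j)(y_j)$ is one of its entries.
\end{proof}

\begin{lem}\label{fock}
Let $f_1,\dots,f_n\in E^*$ satisfy
\begin{equation}\label{weak}
\sum_{a=1}^n|f_a(x)|^2\le\|x\|^2\qquad(x\in E).
\end{equation}
Given $y\in\T_d$ and $1\le j\le d$, put
$\lambda_i=(f_{i_1}\otimes\dots\otimes f_{i_j})(y_j)$ for $i\in[n]^j$. Then
$\sum_i|\lambda_i|^2\le\|y\|^2$.
\end{lem}

\begin{proof}
Let $f(x)=(f_a(x))_a\in\ell_2^n$. On the Fock space
$\bigoplus_{k\ge0}(\ell_2^n)^{\otimes k}$ consider the operators
$L(x)h=f(x)\otimes h$. Then $\|L\|\le1$ by \eqref{weak}, and $L_j(y_j)$ takes
the vacuum vector to $(\lambda_i)\in(\ell_2^n)^{\otimes j}$. Now apply Lemma
\ref{graded} to $L$.
\end{proof}

Finally, suppose that $\dim E=\infty$, and let $n\ge1$ and $0<\rho<1$. Then
there are $f_1,\dots,f_n\in E^*$ satisfying \eqref{weak}, and
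$x_1,\dots,x_n\in E$, such that
\begin{equation}\label{dv}
\|x_a\|\le1,\qquad f_a(x_a)=\rho\qquad(1\le a\le n).
\end{equation}
For $E=\ell_1$ the coordinate functionals will do, even with $\rho=1$. In
general, Dvoretzky's theorem (see \cite{M}) applied to $E^*$ gives a
contraction $T\colon\ell_2^n\to E^*$ with $\|T\alpha\|>\rho\|\alpha\|$ for all
$\alpha\ne0$. The images $f_a$ of the basis vectors satisfy \eqref{weak}
because $\|T^*\|\le1$, and the $x_a$ exist because $\|f_a\|>\rho$.

\section{The examples}

For completeness we first recall the proof of the upper bound.

\begin{lem}\label{upper}
Any bounded morphism $u$ on $A_d(E)$ satisfies
$\|u\|_{cb}\le\sum_{j=0}^d\|u\|^j$.
\end{lem}

\begin{proof}
Let $v$ be the restriction of $u$ to $E$, so that $\|v\|\le\|u\|$. For $y$ in
the dense subspace $M_N(\T_d)$ of $M_N(A_d(E))$ we have
$(I\otimes u)(y)=\sum_j(I\otimes v_j)(y_j)$, and Lemma \ref{graded} applies to
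each term.
\end{proof}

Now fix $n$, together with $f_a$, $x_a$ and $\rho$ satisfying \eqref{weak}
and \eqref{dv}. Let $F\in M_n$ be the Fourier matrix,
$F_{ab}=n^{-1/2}\exp(2\pi\sqrt{-1}\,ab/n)$. All that matters is that $F$ is
unitary and that $|F_{ab}|=n^{-1/2}$. Define a contraction
$v\colon E\to M_n$ by
$$v(x)=D(x)F,\qquad\text{where}\quad D(x)=\sum_{a=1}^n f_a(x)e_{aa}.$$
The next two lemmas say that for $j\ge2$ the map $v_j$ has a small norm,
although its c.b.\ norm is not small.

\begin{lem}\label{small}
For $y\in\T_d$ and $2\le j\le d$ we have $\|v_j(y_j)\|\le n^{-1/2}\|y\|$.
\end{lem}

\begin{proof}
With $\lambda_i$ as in Lemma \ref{fock},
$$v_j(y_j)=\sum_{i\in[n]^j}\lambda_i\,
e_{i_1i_1}F\,e_{i_2i_2}F\cdots e_{i_ji_j}F=BF,$$
where $B\in M_n$ has the entries
$$B_{ab}=\sum_{i\,:\ i_1=a,\ i_j=b}\lambda_i\,
F_{i_1i_2}F_{i_2i_3}\cdots F_{i_{j-1}i_j}.$$
This sum has $n^{j-2}$ terms, and in each of them the coefficient of
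$\lambda_i$ has modulus $n^{-(j-1)/2}$. By the Cauchy--Schwarz inequality,
$$|B_{ab}|^2\le\frac1n\sum_{i\,:\ i_1=a,\ i_j=b}|\lambda_i|^2 .$$
Summing over $a,b$ and using Lemma \ref{fock}, we get
$$\|BF\|^2=\|B\|^2\le\sum_{a,b}|B_{ab}|^2\le\frac1n\|y\|^2.\qedhere$$
\end{proof}

\begin{lem}\label{large}
The matrix $z=\operatorname{diag}(x_1,\dots,x_n)\,\overline F\in M_n(E)$ has
norm at most $1$ in $M_n(A_d(E))$, and $\rho$ is an eigenvalue of
$Z=(I\otimes v)(z)$.
\end{lem}

\begin{proof}
The first assertion holds because $z$ is a diagonal contraction multiplied by
a scalar unitary matrix. For the second, write
$$Z=\Big(\sum_a e_{aa}\otimes D(x_a)\Big)(\overline F\otimes F)$$
and let $\xi=\sum_a\delta_a\otimes\delta_a$, where $(\delta_a)$ is the
standard basis of $\CC^n$. Since $F$ is unitary,
$(\overline F\otimes F)\xi=\xi$. Therefore
$Z\xi=\sum_a f_a(x_a)\,\delta_a\otimes\delta_a=\rho\,\xi$.
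\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{growth}]
For $t>0$ let $u$ be the morphism \eqref{shift} associated with $tv$, namely
$$u(y)=\sum_{j=0}^d t^j\,v_j(y_j)\otimes S^j\qquad(y\in\T_d).$$
When $E=\ell_1$ this is \eqref{intro}. By Lemma \ref{graded} for $j=0,1$ and
Lemma \ref{small} for $j\ge2$, it extends to a morphism on $A_d(E)$ with
\begin{equation}\label{norm}
\|u\|\le1+t+n^{-1/2}\sum_{j=2}^d t^j .
\end{equation}
By Lemma \ref{large}, the power $z^d$ lies in the unit ball of $M_n(A_d(E))$.
Since $u$ is multiplicative,
\begin{equation}\label{cbnorm}
\|u\|_{cb}\ge\|(I\otimes u)(z^d)\|=\|(tZ\otimes S)^d\|=t^d\|Z^d\|\ge(\rho t)^d .
\end{equation}
Let $c>1$, $0<t<c-1$ and $0<\rho<1$. For $n$ large enough, \eqref{norm} gives
$\|u\|\le c$. Letting $t\to c-1$ and $\rho\to1$ in \eqref{cbnorm}, we obtain
the lower bound in Theorem \ref{growth}, which is trivial for $c=1$. The upper
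bound is Lemma \ref{upper}.

In particular $\|u\|_{cb}\le(d+1)\|u\|^d$ for every bounded morphism $u$. On
the other hand, an inequality $\|u\|_{cb}\le K\|u\|^\alpha$ forces
$(c-1)^d\le Kc^\alpha$ for all $c\ge1$, hence $\alpha\ge d$. Thus
$d(A_d(E))=d$.
\end{proof}

\section{Complements}

We now prove Theorem \ref{haag}. Let $(e_j)$ be the basis of $\ell_1^m$, and
let $e_i=e_{i_1}\otimes\dots\otimes e_{i_d}$, $i\in[m]^d$, be that of $E^d_m$.
By the definition of the maximal structure, $C(m,d)$ is the supremum of
$\|w\|_{cb}$ over all contractions $w\colon E_m^d\to B(H)$. Likewise
$C'(m,d)$ is the supremum over those $w$ which are contractive for the norm
of $\ell_2([m]^d)$. We use two basic properties of the Haagerup tensor
product (see \cite[Ch.~5]{P4}).

\begin{itemize}
\item[(a)] If $z_l=\sum_j a^l_j\otimes e_j$, $1\le l\le d$, are in the unit
ball of $M_N(\max(\ell_1^m))$, then their product
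$\sum_i a^1_{i_1}\cdots a^d_{i_d}\otimes e_i$ is in the unit ball of
$M_N(E_m^d)$.
\item[(b)] If $T^l_j\colon H_l\to H_{l-1}$ are contractions between Hilbert
spaces, then the linear map $e_i\mapsto T^1_{i_1}\cdots T^d_{i_d}$ is
completely contractive on $E_m^d$.
\end{itemize}

We also use Haagerup's inequality \cite[Lemma 1.4]{H}: in the regular
representation of a free group, a linear combination $\sum\alpha_g g$ of
reduced words of length $r$ has norm at most
$(r+1)(\sum|\alpha_g|^2)^{1/2}$. Transferring such an inequality to matrices
is in general a deep matter (see \cite{CM}). Here, however, we can afford to
discard a subspace of small relative dimension, and then a routine truncation
suffices. We denote by $\tau$ the normalized trace of a matrix algebra.

\begin{lem}\label{cut}
Let $m\ge1$, $r\ge0$ and $0<\vp<1$. For some $N$ there are permutation
matrices $G_1,\dots,G_m\in M_N$ and an orthogonal projection $p\in M_N$ such
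that $\tau(p)\ge1-\vp$ and
$$\Big\|\sum_{k\in[m]^r}\alpha_k\,G_{k_1}\cdots G_{k_r}\,p\Big\|
\le\frac{1+\vp}{1-\vp}\,(r+1)\|\alpha\|_2\qquad(\alpha\in\ell_2([m]^r)).$$
\end{lem}

\begin{proof}
The free group on $g_1,\dots,g_m$ is residually finite. Hence the regular
representations of suitable finite quotients form a sequence $(\pi_n)$ of
representations by permutation matrices such that $\tau(\pi_n(g))\to0$ for
every $g\ne1$.

Put $A_n(\alpha)=\sum_k\alpha_k\pi_n(g_{k_1}\cdots g_{k_r})$, and suppose
$\|\alpha\|_2=1$. The even moments of $|A_n(\alpha)|$ converge to the
corresponding moments in the regular representation of the free group. So
Haagerup's inequality gives
$$\lim_n\tau(|A_n(\alpha)|^{2q})\le(r+1)^{2q}\qquad(q=1,2,\dots).$$
Let $p_n(\alpha)$ be the spectral projection of $|A_n(\alpha)|$ for the
interval $[0,(1+\vp)(r+1)]$. By Markov's inequality,
$\limsup_n\tau(1-p_n(\alpha))\le(1+\vp)^{-2q}$ for every $q$. Thus
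$\tau(1-p_n(\alpha))\to0$.

Choose a finite $\vp$-net $\Lambda$ in the unit sphere of $\ell_2([m]^r)$, and
then $n$ such that $\sum_{\alpha\in\Lambda}\tau(1-p_n(\alpha))\le\vp$. Take
$G_j=\pi_n(g_j)$ and $p=\bigwedge_{\alpha\in\Lambda}p_n(\alpha)$. Then
$\tau(p)\ge1-\vp$, and $\|A_n(\alpha)p\|\le(1+\vp)(r+1)$ for
$\alpha\in\Lambda$. The norm $M$ of the linear map
$\alpha\mapsto A_n(\alpha)p$ therefore satisfies $M\le(1+\vp)(r+1)+\vp M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{haag}]
Applying (b) to the isometries $T^l_j\colon h\mapsto\delta_j\otimes h$, we see
that the norm of $E^d_m$ dominates that of $\ell_2([m]^d)$. Hence
$C'(m,d)\le C(m,d)$.

Next let $w\colon E_m^d\to B(H)$ be a contraction. Keep the same isometries
$T^l_j$ for $l\ge2$, with $H_l=(\ell_2^m)^{\otimes(d-l)}\otimes H$. Let
$T^1_j\colon H_1\to H$ be the row matrix whose entries are the $m^{d-1}$
operators $m^{-(d-1)/2}w(e_i)$ with $i_1=j$. This row is a contraction, and
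$w(e_i)=m^{(d-1)/2}\,T^1_{i_1}\cdots T^d_{i_d}$. By (b),
$C(m,d)\le m^{(d-1)/2}$.

For the lower bound, apply Lemma \ref{cut} with $r=d-2$, and let $F$ be the
$m\times m$ Fourier matrix. For $i\in[m]^d$ put
$$\varphi_i=m^{\frac{d-1}2}F_{i_1i_2}\cdots F_{i_{d-1}i_d},\qquad
V_i=e_{i_1i_d}\otimes G_{i_2}\cdots G_{i_{d-1}}\in M_m\otimes M_N .$$
Note that $|\varphi_i|=1$. Define $w(e_i)=\varphi_iV_i(1\otimes p)$. The norm
of a block matrix is at most the $\ell_2$-sum of the norms of its blocks, so
Lemma \ref{cut} yields
\begin{equation}\label{w}
\Big\|\sum_i\lambda_iw(e_i)\Big\|\le\frac{1+\vp}{1-\vp}\,(d-1)\|\lambda\|_2 .
\end{equation}
Now consider
$$z_1=\sum_je_{jj}\overline F\otimes1\otimes e_j,\qquad
z_d=\sum_je_{jj}\otimes1\otimes e_j,$$
$$z_l=\sum_je_{jj}\overline F\otimes G_j\otimes e_j\qquad(1<l<d).$$
Each of these is a diagonal contraction multiplied by scalar unitary
matrices. By (a), their product
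$$y=m^{-\frac{d-1}2}\sum_i\overline{\varphi_i}\,V_i\otimes e_i$$
is in the unit ball of $M_{mN}(E_m^d)$. The unit vector
$\xi=(mN)^{-1/2}\sum_s\delta_s\otimes\delta_s$ satisfies
$\langle(X\otimes Y)\xi,\xi\rangle=\tau(X^{\mathsf T}Y)$ for all
$X,Y\in M_{mN}$. Since $V_i^{\mathsf T}V_i=e_{i_di_d}\otimes1$, it follows
that
$$\|w\|_{cb}\ge\langle(I\otimes w)(y)\xi,\xi\rangle
=m^{-\frac{d-1}2}\sum_{i\in[m]^d}\frac{\tau(p)}m
\ge(1-\vp)\,m^{\frac{d-1}2}.$$
Comparing with \eqref{w} and letting $\vp\to0$, we conclude that
$C'(m,d)\ge m^{(d-1)/2}/(d-1)$.
\end{proof}

\begin{thebibliography}{BRS}

\bibitem[AA]{AA} S. Aaronson and A. Ambainis. Forrelation: a problem that
optimally separates quantum from classical computing. SIAM J. Comput. 47
(2018) 982--1038.

\bibitem[BRS]{BRS} D. Blecher, Z.-J. Ruan and A. Sinclair. A characterization
of operator algebras. J. Funct. Anal. 89 (1990) 188--201.

\bibitem[CM]{CM} B. Collins and C. Male. The strong asymptotic freeness of
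Haar and deterministic matrices. Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014)
147--163.

\bibitem[H]{H} U. Haagerup. An example of a non nuclear $C^*$-algebra, which
has the metric approximation property. Invent. Math. 50 (1979) 279--293.

\bibitem[HT]{HT} U. Haagerup and S. Thorbj{\o}rnsen. Random matrices and
$K$-theory for exact $C^*$-algebras. Doc. Math. 4 (1999) 341--450.

\bibitem[M]{M} V. Milman. A new proof of A. Dvoretzky's theorem on
cross-sections of convex bodies. Funct. Anal. Appl. 5 (1971) 288--295.

\bibitem[O]{O} OpenAI. Kadison's similarity theorem through uniform derivation
estimates. Preprint, September 2026, github.com/openai/math.

\bibitem[P1]{P1} G. Pisier. The similarity degree of an operator algebra.
St. Petersburg Math. J. 10 (1999) 103--146.

\bibitem[P2]{P2} G. Pisier. The similarity degree of an operator algebra, II.
Math. Z. 234 (2000) 53--81. arXiv:math/9907062.

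\bibitem[P3]{P3} G. Pisier. Similarity problems and length. Taiwanese J. Math.
5 (2001) 1--17. arXiv:math/0005077.

\bibitem[P4]{P4} G. Pisier. Introduction to operator space theory. Cambridge
University Press, 2003.

\end{thebibliography}
\end{document}
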